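\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{\operatorname{cat}_{0}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\Map}{\operatorname{Map}_{0}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Free torus actions and the rational category of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed $1$-connected manifold of dimension $n\geq 5$ and signature zero, with rational Lusternik--Schnirelmann category $c\geq 2$. We study the largest rank of a torus that acts freely on a manifold rationally equivalent to a connected sum of $M$ with products of spheres. This rank is always $n-2c$ or $n-2c-2$, and it is $n-2c$ when $M$ is formal.

With no assumption on formality or signature, $M$ is dominated by a $1$-connected manifold with a free $T^{r}$-action if and only if $r\leq n-2c$.
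\end{abstract}

\section{Introduction and main results}

Let $\mathcal{M}_{n}$ be the class of closed, oriented, $1$-connected smooth $n$-manifolds, and let $T^{r}$ be the torus of rank $r$. Which $M\in\mathcal{M}_{n}$ carry a free action of $T^{r}$? For $r=1$ the question was settled by Duan and Liang \cite{DL} when $n=5$, and by Goldstein--Lininger and Duan \cite{GL,D} when $n=6$. Jiang and Su \cite{J,JS} treat families of highly connected manifolds. Galaz-Garc\'{\i}a and Reiser \cite{GR} classify the case $r=n-4$. They also show that an odd dimensional connected sum of products of spheres acquires a free circle action when enough copies of $S^{2}\times S^{n-2}$ are added. The manifolds in these results have very few cup products.

This paper treats manifolds with arbitrary cup and Massey products, and tori of arbitrary rank. As in the stable classification of manifolds \cite{K} we allow connected sums with products of spheres, and as in Halperin's theory of the toral rank \cite{H} we work up to rational homotopy equivalence. Write $\mathcal{S}_{n}\subset\mathcal{M}_{n}$ for the class of connected sums of products $S^{i}\times S^{n-i}$, $2\leq i\leq n-2$, including $S^{n}$. In this section $n\geq 5$.

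\head{Definition 1.1.} The \textsl{stable toral rank} $\srk(M)$ of $M\in\mathcal{M}_{n}$ is the largest $r$ such that, for some $W\in\mathcal{S}_{n}$, the sum $M\#W$ has the rational homotopy type of a manifold $N\in\mathcal{M}_{n}$ with a smooth free $T^{r}$-action.\done

\bigskip

A manifold with a free circle action bounds a disc bundle, so $\srk(M)=0$ if the signature of $M$ is nonzero. Otherwise $\srk(M)$ is governed by the rational Lusternik--Schnirelmann category, normalized by $\cat(S^{n})=1$. We put
\[
c(M):=\max\{2,\cat(M)\}.
\]
If $M$ is formal, $\cat(M)$ is the cup length of $H^{\ast}(M;\Q)$.

\head{Theorem A.} \textsl{Let $M\in\mathcal{M}_{n}$ have signature zero, and let $c=c(M)$. Then}
\begin{equation}
\srk(M)\in\{\,n-2c,\ n-2c-2\,\}.\tag{1.1}
\end{equation}
\textsl{The equality $\srk(M)=n-2c$ holds in each of the following cases:}

\textsl{i) $M$ is formal;}

\textsl{ii) $M$ is rationally $k$-connected, $k\geq 1$, and $(k+1)c>\frac{n}{2}+1$.}

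\bigskip

The upper bound in (1.1) follows from classical facts. The content of the theorem is the construction of the actions. For circle actions it gives a complete criterion.

\head{Corollary 1.2.} \textsl{For $M\in\mathcal{M}_{n}$ one has $\srk(M)\geq 1$ if and only if the signature of $M$ vanishes and no product of classes in $H^{2}(M;\Q)$ is a nonzero element of $H^{n}(M;\Q)$.}

\textsl{In particular, $\srk(M)\geq 1$ for every $M$ of odd dimension.}

\head{Example 1.3.} The manifolds $(S^{4})^{m}$, $m\geq 2$, and $\mathbb{H}P^{m}$, $m\geq 3$ odd, have positive Euler characteristic, so no circle acts freely on them. Their stable toral rank is $2m$, half the dimension. A compact $1$-connected Lie group $G$ of rank $k\geq 2$ has $\srk(G)=\dim G-2k$. For $M\in\mathcal{S}_{n}$ we get $\srk(M)=n-4$, the value attained by the torus bundles over $4$-manifolds in \cite{D,GR}.\done

\bigskip

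A manifold $N$ \textsl{dominates} $M$ if there is a continuous map $N\rightarrow M$ of nonzero degree. For this relation the ambiguity in (1.1) disappears, and so does the condition on the signature.

\head{Theorem B.} \textsl{A manifold $M\in\mathcal{M}_{n}$ is dominated by some $N\in\mathcal{M}_{n}$ with a smooth free $T^{r}$-action if and only if $r\leq n-2c(M)$.}

\bigskip

Read in the other direction, Theorem B describes the rational category geometrically.

\head{Corollary 1.4.} \textsl{If $\cat(M)\geq 2$, then $2\cat(M)$ is the least dimension of a closed manifold $B$ such that the $1$-connected total space of a principal torus bundle over $B$ dominates $M$.}\done

\bigskip

We divide by one circle at a time. The main step (Theorem 3.1) starts from a Poincar\'{e} duality model of $M$ and produces a model of the quotient of a stabilization of $M$, \textsl{without increasing the length of products}. This control lets us repeat the step until the dimension has dropped to twice the length.

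Several ingredients are borrowed. Poincar\'{e} duality models, and the passage to the quotient by the radical of the pairing, are due to Lambrechts and Stanley \cite{LS}. The algebra (3.3) is a variant of the extended Rees algebra. The idea of sweeping out the fundamental class by loops was suggested by Goodwillie's theorem on the free loop space \cite{Go}, although that theorem is not used. Successive steps are joined by a rational form of Duan's formula for circle bundles over connected sums \cite[Theorem B]{D}.

The paper is arranged as follows. Section 2 prepares the algebraic models, and Section 3 constructs the quotients. Theorems A and B are proved in Sections 4 and 5. Section 6 records what remains open.

\section{Poincar\'{e} algebras and connected sums}

A cdga is a commutative differential graded algebra over $\Q$, and $\simeq$ denotes weak equivalence. Our reference is \cite{FHT}. We write $A^{i}$ for the part of degree $i$, $A^{+}$ for the ideal of positive degrees, and $(A^{+})^{p}$ for its $p$-th power. We say that $A$ has \textsl{length} $\leq\ell$ if $(A^{+})^{\ell+1}=0$.

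A \textsl{Poincar\'{e} algebra} of dimension $n$ is a finite dimensional cdga $A$ with $A^{0}=\Q$ and $A^{1}=0$, together with a functional $\int_{A}$ supported in degree $n$, such that $\int_{A}\circ\,d=0$ and the pairing $\int_{A}ab$ is nondegenerate on $A$ itself. The element $\mu\in A^{n}$ is fixed by $\int_{A}\mu=1$. We call $A$ \textsl{minimal} if $dA\subset(A^{+})^{2}$.

We call $A$ \textsl{split} if $n$ is odd, or if $A^{n/2}$ contains a Lagrangian subspace. The cocycles in $A^{n/2}$ form the orthogonal complement of the coboundaries, so it is equivalent to ask that $H^{n/2}(A)$ contain a Lagrangian. For a model of a manifold this means that the signature vanishes, because the intersection form is unimodular.

A \textsl{form} is a finite dimensional graded vector space $U$, lying in degrees $2,\dots,n-2$, with a nondegenerate graded symmetric pairing of degree $n$. It is \textsl{split} if it contains a graded Lagrangian. We define the Poincar\'{e} algebra
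\begin{equation}
A\#U:=A\oplus U,\qquad dU=0,\quad A^{+}\cdot U=0,\quad u\cdot u'=\langle u,u'\rangle\mu.\tag{2.1}
\end{equation}
This operation preserves minimality, and it preserves length $\leq\ell$ when $\ell\geq 2$. Any $A$ of dimension $\geq 4$ can be made split in this way, by adding the negative of its middle dimensional form.

Formula (2.1) is natural for cdgas that vanish above degree $n$ and have a chosen cocycle $\mu$. Two weakly equivalent Poincar\'{e} algebras receive quasi-isomorphisms from a common cdga of this kind, namely a truncated minimal model. Hence $A\simeq A'$ implies $A\#U\simeq A'\#U$, provided that the equivalence preserves $[\mu]$ or that $U$ is split. If $A$ is a model of $M$ and $U$ is split, then $A\#U$ is the usual model of $M\#W$ for some $W\in\mathcal{S}_{n}$ (see \cite[Chapter 3]{FOT}).

For cocycles $t_{1},\dots,t_{r}$ of degree $2$ in a cdga $B$ we set
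\[
B(t_{1},\dots,t_{r}):=\Lambda(\theta_{1},\dots,\theta_{r})\otimes B,\qquad d\theta_{i}=t_{i}.
\]
This models the principal $T^{r}$-bundle with Euler classes $t_{i}$. Our first lemma is the rational counterpart of \cite[Theorem B and Proposition 3.2]{D}.

\head{Lemma 2.1.} \textsl{Let $B$ be a Poincar\'{e} algebra of dimension $m\geq 4$, and let $t\in B^{2}$ be a nonzero cocycle. There is a Poincar\'{e} algebra $P\simeq B(t)$ of dimension $m+1$ such that, for every form $U$,}
\[
(B\#U)(t)\simeq P\#(U\oplus\theta U),
\]
\textsl{compatibly with the maps from $H^{2}(B)$. The form $U\oplus\theta U$ is split.}

\head{Proof.} The functional $b+\theta b'\mapsto\int_{B}b'$ gives a nondegenerate pairing on $B(t)$. Choose a cocycle $s\in B$ with $ts=\mu$. The span $S$ of $\theta s$ and $d(\theta s)=\mu$ is acyclic and isotropic. Its orthogonal complement $S^{\perp}$ vanishes in degree $1$, is a complement to $t$ in degree $2$, and agrees with $B(t)$ in the other degrees. Thus $S^{\perp}$ is a quasi-isomorphic subalgebra with radical $S$, and we put $P=S^{\perp}/S$.

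Use the same $S$ in $(B\#U)(t)$. The extra summand $U\oplus\theta U$ is annihilated by $P^{+}$. Moreover $U\cdot U\subset S$, $\theta U\cdot\theta U=0$, and $U$ pairs perfectly with $\theta U$.\done

\head{Lemma 2.2.} \textsl{Let $A$ be a Poincar\'{e} algebra of dimension $n\geq 4$ and length $\leq\ell$, where $\ell\geq 2$. For some split form $U\neq 0$, the algebra $A\#U$ is weakly equivalent to a minimal Poincar\'{e} algebra of length $\leq\ell$.}

\head{Proof.} Suppose that $da\notin(A^{+})^{2}$ for a homogeneous $a$. By duality there is a homogeneous $s\in A^{+}$, orthogonal to $(A^{+})^{2}$, with $\int_{A}s\,da\neq 0$. Then $ds\neq 0$. The span $S$ of $s$ and $ds$ is acyclic and orthogonal to $\Q\oplus(A^{+})^{2}$, so $S^{\perp}$ is a quasi-isomorphic subalgebra. Since $\int_{A}ds\,ds=0$, there are three cases.

a) If $\int_{A}s\,ds\neq 0$, then $S^{\perp}$ is a Poincar\'{e} algebra.

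b) If $\int_{A}s\,ds=\int_{A}s^{2}=0$, then $S$ is the radical of $S^{\perp}$, and $S^{\perp}/S$ is a Poincar\'{e} algebra.

c) If $\int_{A}s^{2}\neq 0$, adjoin a one dimensional form $\Q u$ with $u^{2}=-s^{2}$, and apply b) to $s+u$.

Each operation lowers the dimension as a vector space and keeps the length $\leq\ell$. After finitely many steps we reach a minimal Poincar\'{e} algebra equivalent to $A\#U_{1}$ for some form $U_{1}$. Now add the negative of $U_{1}$ and any nonzero split form.\done

\bigskip

For $M\in\mathcal{M}_{n}$ with minimal Sullivan model $\Lambda V$, the Toomer invariant $e_{0}(M)$ is the largest $p$ such that a generator of $H^{n}$ has a representative in $\Lambda^{\geq p}V$. We use two published results.

\begin{enumerate}
\item[(2.2)] $e_{0}(M)=\cat(M)$ (F\'{e}lix--Halperin--Lemaire \cite{FHL}).
\item[(2.3)] $M$ has a connected cdga model of finite type and of length $\leq\cat(M)$. Indeed, the least length of a model is the rational cone length (Cornea \cite{Co}), which for a $1$-connected Poincar\'{e} complex equals $\cat$ (Cornea--F\'{e}lix--Lemaire \cite{CFL}).
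\end{enumerate}

\noindent The next lemma is a version of the theorem of \cite{LS} with a bound on the length.

\head{Lemma 2.3.} \textsl{Let $M\in\mathcal{M}_{n}$, $n\geq 5$, have signature zero, and let $c=c(M)$. Then $M$ has a model which is a split Poincar\'{e} algebra of length $\leq c+1$. In the cases i) and ii) of Theorem A it has one of length $\leq c$.}

\head{Proof.} If $M$ is formal, take its cohomology. In general let $M$ be rationally $k$-connected, $k\geq 1$, and let $C$ be a model as in (2.3). Pass to the subalgebra formed by $\Q$, a complement to the coboundaries in $C^{k+1}$, and $C^{\geq k+2}$. Then divide by $C^{>n}$ and by a complement to the cocycles in $C^{n}$. We may therefore assume that $C$ is finite dimensional and that $C^{+}=C^{\geq k+1}$. Let $\int_{C}$ be its orientation.

Put $m=[n/2]$ and
\[
I=L\oplus I^{m+1}\oplus C^{\geq m+2}.
\]
Here $I^{m+1}$ is a complement to $dC^{m}$ in $C^{m+1}$. The space $L$ is zero for odd $n$, and for even $n$ it is a space of cocycles mapping isomorphically onto a Lagrangian of $H^{m}(C)$. Then $I$ is a differential ideal, $\int_{C}I\cdot I=0$, and $H(I)$ maps isomorphically onto a Lagrangian of $H(C)$.

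Let $D$ be the dual of the $C$-module $C/I$, graded so that $D^{i}$ is dual to $(C/I)^{n-i}$. By the above, the map $\psi:I\rightarrow D$, $\psi(i)(y)=\int_{C}iy$, is a quasi-isomorphism of $C$-modules. Give $C\oplus D$ the product with $D\cdot D=0$, and put
\[
A=(C\oplus D)/\{\,i-\psi(i)\mid i\in I\,\},\qquad {\textstyle\int_{A}}(y+\delta)={\textstyle\int_{C}}y+\delta(1).
\]
The map $C\rightarrow A$ is a quasi-isomorphism by the five lemma. The pairing on $A$ is nondegenerate, since the ideal $D$ is isotropic and pairs perfectly with $A/D=C/I$. As $D$ lies in degrees $\geq n-m-1\geq 2$, we have a Poincar\'{e} algebra. It is split because the signature vanishes.

A nonzero product has at most $c$ factors from $C^{+}$ and at most one from $D$, so the length is $\leq c+1$. In case ii) we have $(C^{+})^{c}\subset C^{\geq m+2}\subset I$. This ideal annihilates $D$, and the length is $\leq c$.\done

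\section{Construction of the quotients}

This section proves the following result.

\head{Theorem 3.1.} \textsl{Let $A$ be a split Poincar\'{e} algebra of dimension $n$ and length $\leq\ell$, where $n>2\ell\geq 4$. There are a Poincar\'{e} algebra $B$ of dimension $n-1$ and length $\leq\ell$, a nonzero cocycle $t\in B^{2}$, and a split form $U$, such that}
\[
B(t)\simeq A\#U.
\]

\medskip

By Lemma 2.2 we may, and do, assume that $A$ is minimal and that $A\neq\Q\oplus\Q\mu$. We first construct an algebraic null-bordism $Z$ of $A$ in which products are short. Orthogonal complements in $Z$ refer to the pairing $\int zz'$.

\head{Lemma 3.2.} \textsl{There are a finite dimensional cdga $Z$ with $Z^{0}=\Q$ and $Z^{1}=0$, a surjection of cdgas $\pi:Z\rightarrow A$ with kernel $K$, and a functional $\int$ on $Z$ supported in degree $n+1$, such that:}

\textsl{i) $\int dz=\int_{A}\pi(z)$ for all $z\in Z$;}

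\textsl{ii) $K$ lies in degrees $\geq 4$, and $K\cap Z^{\perp}=0$;}

\textsl{iii) a product of $i$ elements of $Z^{+}$ and $j$ elements of $K$ vanishes if $i+2j\geq\ell+2$;}

\textsl{iv) the differential ideal $K^{\perp}$ is acyclic.}

\head{Proof.} Let $I$ be the sum of $A^{>n/2}$ and, for even $n$, a Lagrangian of $A^{n/2}$. It is a differential ideal with
\[
I=I^{\perp},\qquad I\cdot I=0,\qquad I\subset A^{\geq 3}.
\]
Choose a graded complement $G$ to $I$ in $A^{\geq 3}$ such that $(A^{+})^{2}$ is the sum of its intersections with $G$ and with $I$. Choose also a polynomial $q\in\Q[x]$ with
\begin{equation}
q(0)=0,\qquad q(1)=1,\qquad\int_{0}^{1}q(x)x^{j}\,dx=0\quad(0\leq j<\ell).\tag{3.1}
\end{equation}
This is possible because these $\ell+2$ functionals on $\Q[x]$ are linearly independent.

Consider the path algebra $\Omega=\Q[x,dx]\otimes A$, where $\deg x=0$. Define
\[
\int p(x)\,dx\,a=\int_{0}^{1}p(x)\,dx\cdot\int_{A}a,\qquad\int p(x)\,a=0.
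\]
Let $Z'\subset\Omega$ be the sub-cdga generated by $A^{2}$, $xG$ and $qI$. It is finite dimensional, being generated by finitely many nilpotent elements. Evaluation at $x=1$ gives a surjection $\pi:Z'\rightarrow A$, whose kernel we call $K'$.

Evaluation at $x=0$ maps $Z'$ onto the subalgebra generated by $A^{2}$; note that $dA^{2}=0$ by minimality. This subalgebra vanishes in degree $n$, because $n>2\ell$. So Stokes' formula gives i) for $Z'$. In degrees $\leq 3$ the algebra $Z'$ is spanned by $1$, $A^{2}$, $xG^{3}$ and $qI^{3}$. Hence $K'$ lies in degrees $\geq 4$.

Filter $\Omega$ by
\[
F_{p}=\Q[x]\otimes(A^{+})^{p}\ +\ \Q[x]\,dx\otimes(A^{+})^{p-1}.
\]
This filtration is multiplicative, $F_{\ell+2}=0$, and $Z'^{+}\subset F_{1}$. By minimality, the differentials of the generators of $Z'$ lie in $F_{2}$. Thus an element of $K'$ can be written as
\[
a+xg+qi+f,\qquad a\in A^{2},\ g\in G,\ i\in I,\ f\in F_{2}.
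\]
Applying $\pi$ gives $a+g+i\in(A^{+})^{2}$. By the choice of $G$ we get $a=0$ and $g,i\in(A^{+})^{2}$. Therefore $K'\subset F_{2}$, which proves iii) for $Z'$.

Next we claim that
\begin{equation}
\int(qi)\,z=0,\qquad\int d(qi)\,z=\int_{A}i\,\pi(z)\qquad(i\in I,\ z\in Z').\tag{3.2}
\end{equation}
It suffices to take for $z$ a monomial in the generators and their differentials. If a factor comes from $qI$ or $d(qI)$, then $(qi)z=0$ because $I\cdot I=0$. Otherwise a nonzero $z$ has at most $\ell$ factors, so its coefficient of $dx$ has degree $<\ell$ in $x$. The first formula then follows from (3.1). The second follows from the first and i).

By i), $K'\cap Z'^{\perp}$ is a differential ideal. Let $Z$ be the quotient of $Z'$ by it. Then i), ii), iii) and (3.2) hold in $Z$. To prove iv) we show that
\[
K^{\perp}=qI\oplus d(qI),
\]
where $d$ is injective on $qI$. Both summands lie in $K^{\perp}$ by (3.2). If $qi+d(qi')=0$, then (3.2) gives $i'=0$, and applying $\pi$ gives $i=0$.

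Conversely, let $y\in K^{\perp}$. There is $b\in A$ with $\int yz=\int_{A}b\,\pi(z)$ for all $z$. Taking $z\in qI$ shows that $b\in I^{\perp}=I$. Hence $y'=y-d(qb)$ lies in $Z^{\perp}$. Pairing $y'$ with $d(qI)$ shows that $\pi(y')\in I$. Finally $y'-q\pi(y')\in K\cap Z^{\perp}=0$.\done

\bigskip

For $p\geq 1$ let $Z_{p}$ be the span of the products of $i$ elements of $Z^{+}$ and $j$ elements of $K$ with $i+2j\geq p$. Put $Z_{p}=Z$ for $p\leq 0$, and $K_{p}=K\cap Z_{p}$. These are differential ideals, and
\[
Z_{p}Z_{p'}\subset Z_{p+p'},\qquad Z_{p}\subset Z^{\geq 2p},\qquad Z_{\ell+2}=0,\qquad K_{2}=K.
\]
By i) and ii), $Z$ vanishes above degree $n+1$, and $Z^{n+1}\subset K$ is spanned by an element $\omega$ with $\int\omega=1$.

We note that $\omega\in K_{3}$. Since $A\neq\Q\oplus\Q\mu$, there are homogeneous $z,z'\in Z^{+}$ with $\pi(zz')=\mu$, and then $\omega=d(zz')$ by i). By minimality, $dz$ and $dz'$ lie in $\pi^{-1}((A^{+})^{2})=Z_{2}$. So $\omega\in Z_{3}$.

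\head{Proof of Theorem 3.1.} Let $t$ be a variable of degree $2$ with $dt=0$. In $Z[t,t^{-1}]$ consider the sub-cdga
\begin{equation}
X=Z[t]\ \oplus\ \bigoplus_{a\geq 1}K_{a+1}\,t^{-a}.\tag{3.3}
\end{equation}
Since $K_{a+1}$ lies in degrees $\geq 2a+2$, the algebra $X$ is nonnegatively graded, with $X^{0}=\Q$ and $X^{1}=0$. The functional
\[
\varphi\Big(\sum z_{i}t^{i}\Big)=\int z_{-1}
\]
is nonzero and is supported in degree $n-1$. It vanishes on $dX$ by i) of Lemma 3.2, because $z_{-1}\in K$. Put
\[
J=\{y\in X\mid\varphi(yX)=0\},\qquad B=X/J.
\]
The coefficient of $t^{i}$ pairs only with that of $t^{-1-i}$. As $K\cap Z^{\perp}=0$, we obtain
\begin{equation}
J=\bigoplus_{a\geq 0}K_{a+2}^{\perp}\,t^{a}.\tag{3.4}
\end{equation}
Here $K_{a+2}^{\perp}=Z$ for $a\geq\ell$. So $B$ is finite dimensional, and it is a Poincar\'{e} algebra of dimension $n-1$.

We have $X^{+}\subset\bigoplus_{i}Z_{1-i}t^{i}$. Hence the coefficient of $t^{-1}$ of any element of the ideal $(X^{+})^{\ell+1}$ lies in $Z_{\ell+2}=0$. This ideal is therefore contained in $J$, and $B$ has length $\leq\ell$.

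It remains to compute $B(t)$. Let $\varepsilon$ have degree $-1$, with $d\varepsilon=1$, and let
\[
R=X\oplus\varepsilon J\subset\Lambda(\varepsilon)\otimes X.
\]
The projection $R\rightarrow B$ has the acyclic kernel $J\oplus\varepsilon J$, and $t$ is not a zero divisor in $R$. Thus
\[
B(t)\simeq R(t)\simeq R/tR.
\]
By (3.3) and (3.4),
\begin{equation}
R/tR=(A\oplus\varepsilon K^{\perp})\oplus E\oplus E',\tag{3.5}
\end{equation}
where
\[
E=\bigoplus_{a\geq 1}(K_{a+1}/K_{a+2})\,t^{-a},\qquad E'=\bigoplus_{a\geq 1}\varepsilon\,(K_{a+2}^{\perp}/K_{a+1}^{\perp})\,t^{a}.
\]
The three summands in (3.5) are subcomplexes. The first is a subalgebra, and the inclusion of $A$ in it is a quasi-isomorphism by iv) of Lemma 3.2. The other products are as follows.

a) Products of two multiples of $\varepsilon$ vanish.

b) $A^{+}E=EE=A^{+}E'=0$, because
\[
Z^{+}K_{a+1}\subset K_{a+2},\qquad K_{a+1}K_{b+1}\subset K_{a+b+2},\qquad Z^{+}K_{a+2}^{\perp}\subset K_{a+1}^{\perp}.
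\]

c) $E\cdot\varepsilon K^{\perp}=0$, because $K\cdot K^{\perp}\subset K\cap Z^{\perp}=0$.

d) Let $w\in K_{a+1}$ and $y\in K_{b+2}^{\perp}$, where $a,b\geq 1$. If $b>a$, then $wy\in K_{b-a+1}^{\perp}$, so $wy\,t^{b-a}\in tJ$. If $b\leq a$, then $wy$ lies in $K$ and is orthogonal to $Z^{+}$, so $wy=(\int wy)\,\omega$. This is zero when $b<a$. When $b=a$, the number $\int wy$ defines a perfect pairing of $K_{a+1}/K_{a+2}$ with $K_{a+2}^{\perp}/K_{a+1}^{\perp}$, since $K\cap Z^{\perp}=0$.

Consequently the only nontrivial product involving $E\oplus E'$ is a perfect pairing of complexes
\[
E\otimes E'\rightarrow\Q\,\varepsilon\omega.
\]
The space $E$ lies in degrees $2,\dots,n-2$; degree $n-1$ is excluded because $\omega\in K_{3}$. By duality the same holds for $E'$. Choose spaces of cocycles representing $H(E)$ and $H(E')$. Their sum $U$ is a split form.

Finally choose $z\in Z^{n}$ with $\pi(z)=\mu$. Then $z\in K^{\perp}$ for degree reasons, and $dz=\omega$. The elements $\varepsilon z$ and $d(\varepsilon z)=\mu-\varepsilon\omega$ span an acyclic subcomplex. It is an ideal, because $R/tR$ lies in degrees $0,2,\dots,n$. In the quotient by this ideal we have $\varepsilon\omega=\mu$. There $A\oplus U$ is a quasi-isomorphic subalgebra, and it is isomorphic to $A\#U$.

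This proves $B(t)\simeq A\#U$. In particular $H^{1}(B(t))=0$, so $t\neq 0$ in $B$.\done

\section{Torus actions on connected sums}

We first iterate Theorem 3.1.

\head{Lemma 4.1.} \textsl{Let $A$ be a Poincar\'{e} algebra. Suppose that}
\begin{equation}
B(t_{1},\dots,t_{r})\simeq A\#U,\tag{4.1}
\end{equation}
\textsl{where $r\geq 0$, the form $U$ is split, and $B$ is a split Poincar\'{e} algebra of dimension $m$ and length $\leq\ell$. If $m>2\ell\geq 4$, then there are such data with $(r,m)$ replaced by $(r+1,m-1)$, and with the same $\ell$.}

\head{Proof.} Theorem 3.1 gives $B'$ of dimension $m-1$ and length $\leq\ell$ such that $B'(t)\simeq B\#U_{1}$, with $U_{1}$ split. Add a form to $B'$ to make it split. By Lemma 2.1 this only adds a split form to $U_{1}$.

The classes of $t_{1},\dots,t_{r}$ are linearly independent, since $H^{1}(A\#U)=0$. They lift to $H^{2}(B')$, since $H^{2}(B'(t))=H^{2}(B')/\Q t$. Applying Lemma 2.1 $r$ times, we get
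\[
B'(t,t_{1},\dots,t_{r})\simeq(B\#U_{1})(t_{1},\dots,t_{r})\simeq(A\#U)\#U_{2}
\]
with $U_{2}$ split.\done

\head{Lemma 4.2.} \textsl{If (4.1) holds with $B$ split of dimension $m\geq 4$, then $A\#U$ is a model of a manifold $N\in\mathcal{M}_{m+r}$ with a smooth free $T^{r}$-action.}

\head{Proof.} By the theorem of Sullivan and Barge \cite[Theorem 13.2]{Su}, \cite{Ba}, applied with zero Pontryagin classes, a split Poincar\'{e} algebra of dimension $m\geq 5$ is a model of some $Y\in\mathcal{M}_{m}$. If $m=4$, the differential of $B$ vanishes, and we take for $Y$ a connected sum of copies of $S^{2}\times S^{2}$.

The integral classes in the rational span of the $t_{i}$ form a direct summand of rank $r$ in the free abelian group $H^{2}(Y;\mathbb{Z})$. Let $N\rightarrow Y$ be the principal $T^{r}$-bundle whose Euler classes are a basis of this summand. Then $N$ is $1$-connected, with model $B(t_{1},\dots,t_{r})$.\done

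\bigskip

Starting from $r=0$ and $B=A$, these two lemmas give

\head{Proposition 4.3.} \textsl{Let $A$ be a split Poincar\'{e} algebra of dimension $n$ and length $\leq\ell$, where $n\geq 2\ell\geq 4$. For some split form $U$, the algebra $A\#U$ is a model of a manifold in $\mathcal{M}_{n}$ with a smooth free action of $T^{n-2\ell}$.}\done

\bigskip

The bound in the opposite direction is a consequence of standard results.

\head{Proposition 4.4.} \textsl{Let $M,N\in\mathcal{M}_{n}$, $n\geq 5$, and let $T^{r}$ act smoothly and freely on $N$. If some map from $N$ to the rationalization $M_{\Q}$ is nonzero on $H^{n}(-;\Q)$, then $r\leq n-2c(M)$.}

\head{Proof.} The induced map of minimal models preserves the filtration by word length, so $e_{0}(M)\leq e_{0}(N)$. The quotient $Y=N/T^{r}$ is $1$-connected, and $N\rightarrow Y$ is injective on homotopy groups. By (2.2) and the mapping theorem \cite[Theorem 28.6]{FHT},
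\[
\cat(M)\leq\cat(N)\leq\cat(Y)\leq\tfrac{1}{2}(n-r).
\]
Also $r\leq b_{2}(Y)$, since $N$ is $1$-connected. If $\dim Y\leq 3$, this forces $n\leq 3$. Hence $n-r\geq 4$.\done

\head{Proof of Theorem A.} The collapse $M\#W\rightarrow M$ has degree one, so $\srk(M)\leq n-2c$ by Proposition 4.4. Lemma 2.3 and Proposition 4.3 give $\srk(M)\geq n-2c-2$ in general, and $\srk(M)\geq n-2c$ in the cases i) and ii).

It remains to show that $n-\srk(M)$ is even. Suppose that $M\#W$ is rationally equivalent to $N\in\mathcal{M}_{n}$, that $T^{r}$ acts freely on $N$, and that $Y=N/T^{r}$ has dimension $2\ell+1$. Then $\ell\geq 2$ by Proposition 4.4. By Lemma 2.3, $Y$ is modelled by a split Poincar\'{e} algebra, whose length is $\leq\ell$ for degree reasons. Lemmas 4.1 and 4.2 then give $\srk(M)\geq r+1$.\done

\head{Proof of Corollary 1.2.} We may assume that the signature vanishes. An element of degree $n$ and word length $n/2$ in the minimal model is a polynomial in generators of degree $2$. So by (2.2) the condition on $H^{2}(M;\Q)$ says exactly that $n>2c$. It is necessary by (1.1).

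By (1.1) it is also sufficient, except possibly when $n=2c+2$. In that case, if $c\geq 3$, then case ii) of Theorem A applies with $k=1$. If $c=2$, then $n=6$, and $M$ is formal by \cite{NM}.\done

\section{Domination by torus bundles}

\noindent\textbf{Proof of Theorem B.} Necessity is Proposition 4.4. For sufficiency it is enough to treat $r=n-2c$, where $c=c(M)$. Write $T=T^{r}$, and let $\nu$ generate $H^{n}(M;\Q)$.

Let $\Lambda V$ be the minimal model of $M$. By (2.2) there is a functional in degree $n$ that vanishes on coboundaries and on $\Lambda^{>c}V$, but not on $\nu$. The quotient of $\Lambda V$ by the radical of the resulting pairing is a Poincar\'{e} algebra of length $\leq c$. Add a form to make it split, and apply Proposition 4.3. We obtain $N\in\mathcal{M}_{n}$ with a free $T$-action, and a map
\[
f:N\rightarrow M_{\Q}\qquad\text{with}\quad f^{\ast}\nu\neq 0.
\]

We now replace $M_{\Q}$ by $M$. For $S=M$ or $M_{\Q}$, let $\Map(T,S)$ be the space of null-homotopic maps, on which $T$ acts by translation. Let $\mathcal{E}(S)$ be the universal cover of the Borel construction $ET\times_{T}\Map(T,S)$. It carries a principal $T$-bundle whose total space maps to $S$ by evaluation at $1\in T$. Pulling back $\nu$ and integrating along the fibre gives a class
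\[
\kappa_{S}\in H^{2c}(\mathcal{E}(S);\Q).
\]

Put $Y=N/T$. Since $\pi_{2}(Y)\rightarrow\pi_{1}(T)$ is onto, the map $\Omega Y\rightarrow T$ has a homotopy section, and so the orbits in $N$ are null-homotopic. Thus $y\mapsto(g\mapsto f(gy))$ is an equivariant map $N\rightarrow\Map(T,M_{\Q})$. As $Y$ is $1$-connected, it induces a map $Y\rightarrow\mathcal{E}(M_{\Q})$. The value of $\kappa_{M_{\Q}}$ on $[Y]$ is $\pm\langle f^{\ast}\nu,[N]\rangle\neq 0$.

The map $\Map(T,M)\rightarrow\Map(T,M_{\Q})$ is a rationalization \cite[Chapter II]{HMR}. Hence $\mathcal{E}(M)\rightarrow\mathcal{E}(M_{\Q})$ is a rational equivalence of $1$-connected spaces, and $\kappa_{M}\neq 0$. By Thom's theorem there is a closed connected oriented manifold $Y'$ of dimension $2c\geq 4$, with a map to $\mathcal{E}(M)$, on which $\kappa_{M}$ is nonzero.

Surgeries on circles make $Y'$ $1$-connected. A constant map $T\rightarrow M$ gives a section of $\mathcal{E}(M)\rightarrow BT$. So by adding copies of $S^{2}\times S^{2c-2}$, mapped through their first factors, we can also make $\pi_{2}(Y')\rightarrow\pi_{2}(BT)$ onto. These changes preserve the bordism class. The induced principal $T$-bundle over $Y'$ now has a $1$-connected total space, and evaluation maps it to $M$ with degree $\pm\langle\kappa_{M},[Y']\rangle\neq 0$.\done

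\section{Remarks}

\noindent\textbf{6.1.} We have not decided whether the value $n-2c-2$ in (1.1) occurs. By Proposition 4.3 it does not occur for $M$ if some $M\#W$ has a Poincar\'{e} algebra model of length $\leq c$. The extra unit of length in Lemma 2.3 comes only from $c$-fold products in degrees at most $[n/2]+1$.

\medskip

\noindent\textbf{6.2.} Rational equivalence cannot be replaced by diffeomorphism in Theorem A. A manifold in $\mathcal{M}_{5}$ with a free circle action has torsion free homology \cite{DL}, and connected sum with products of spheres does not remove torsion. A statement up to diffeomorphism would also have to involve the Pontryagin classes, since those of a principal torus bundle are pulled back from its base. Our construction makes no attempt to match them with those of $M$.

\end{document}
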